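\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\hhat}{{\hat h}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title[Canonical heights and cross-ratios]{A short proof of Baker's finiteness theorem for canonical heights over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\varphi$ be a non-isotrivial rational map of degree at least $2$ over a function field $K$. A theorem of Baker says that only finitely many points of $\PP^1(K)$ have sufficiently small canonical height for $\varphi$. We give a short elementary proof in the original generality, where $K$ is any field with a non-archimedean product formula, of any characteristic. The map $\varphi$ has four periodic points with non-constant cross-ratio. Comparing two points of an orbit with these four points gives an inequality which, by the pigeonhole principle, bounds the length of the orbit of a small point. No potential theory, model theory, or geometry of curves is needed.
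\end{abstract}

\maketitle

\section{Introduction}

\subsection{Terminology}

As in \cite{Baker}, a \emph{function field} is a field $K$ together with a family $M_K$ of non-trivial non-archimedean absolute values such that each $x\in K^*$ has $|x|_v=1$ for almost all (that is, all but finitely many) $v$, and
\[
\prod_{v\in M_K}|x|_v=1 .
\]
The characteristic is arbitrary, and the absolute values need not be discrete.

Write $\|z\|_v=\max\{|z_0|_v,|z_1|_v\}$ for $z=(z_0,z_1)\in K^2$. The \emph{height} of a point $P=(z_0:z_1)\in\PP^1(K)$ is
\[
h(P)=h_K(P)=\sum_{v\in M_K}\log\|z\|_v\ \geq 0 .
\]
We identify $x\in K$ with $(x:1)$, and $\infty$ with $(1:0)$. The elements of $K$ of height zero form a subfield, the \emph{field of constants}. A finite extension $K'$ of $K$ is again a function field, and $h_{K'}=[K':K]\,h_K$ on $\PP^1(K)$; this is recalled in Appendix~\ref{Appendix}.

A map $\varphi\in K(T)$ is \emph{isotrivial} if there are a finite extension $K'/K$ and $M\in\PGL_2(K')$ for which $M^{-1}\circ\varphi\circ M$ has coefficients in the field of constants of $K'$. The $n$th iterate of $\varphi$ is written $\varphi^{(n)}$.

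\subsection{The canonical height and Baker's theorem}

Let $\varphi\in K(T)$ have degree $d\geq1$, and represent it by a pair $F=(F_1,F_2)$ of coprime forms of degree $d$ in $K[X,Y]$. There are constants $C_v\geq1$, almost all equal to $1$, such that
\begin{equation}\label{Norms}
C_v^{-1}\|z\|_v^d\leq\|F(z)\|_v\leq C_v\|z\|_v^d\qquad(z\in K^2).
\end{equation}
Both bounds come from the ultrametric inequality. For the lower one, write $X^{2d-1}$ and $Y^{2d-1}$ as combinations of $F_1$ and $F_2$ whose coefficients are forms of degree $d-1$.

It follows that $h\circ\varphi-d\,h$ is bounded. If $d\geq2$, a telescoping sum then shows that the \emph{canonical height} $\hhat_\varphi(P)=\lim_n d^{-n}h(\varphi^{(n)}(P))$ of Call and Silverman \cite{CS} exists, and that for some constant $C$,
\begin{equation}\label{Canonical}
\hhat_\varphi(\varphi(P))=d\,\hhat_\varphi(P),\qquad
|\hhat_\varphi(P)-h(P)|\leq C\qquad(P\in\PP^1(K)).
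\end{equation}
For $r\geq1$ and $M\in\PGL_2(K)$, the limit formula and the boundedness of $h\circ M-h$ give
\begin{equation}\label{Invariance}
\hhat_{\varphi^{(r)}}=\hhat_\varphi,\qquad
\hhat_{M^{-1}\circ\varphi\circ M}=\hhat_\varphi\circ M .
\end{equation}
Passing to a finite extension $K'$ multiplies $\hhat_\varphi$ by $[K':K]$. Dividing by this factor extends $\hhat_\varphi$ to $\PP^1(\Kbar)$.

Our purpose is to give a simple proof of the following result.

\begin{theorem}[{Baker \cite[Theorem 1.6]{Baker}}]\label{Main}
Suppose that $\varphi$ is a non-isotrivial rational map of degree $d\geq2$ over a function field $K$. Then for some $\varepsilon>0$, depending on $K$ and $\varphi$, only finitely many $P\in\PP^1(K)$ satisfy $\hhat_\varphi(P)\leq\varepsilon$.
\end{theorem}

Applied over a field of definition of a given point, the theorem has the usual consequence.

\begin{cor}[{\cite[Corollary 1.8]{Baker}}]
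For such a map $\varphi$, the points of $\PP^1(\Kbar)$ of canonical height zero are exactly the preperiodic points.
\end{cor}

For polynomials the corollary is due to Benedetto \cite{Benedetto}. Baker proves Theorem~\ref{Main} by finding a place without potentially good reduction, and then using potential theory on the Berkovich line to show that the dynamical Green's function at that place is positive along the diagonal. Chatzidakis and Hrushovski \cite{CH} obtained results in all dimensions from the model theory of difference fields.

The simplest earlier proof that we know, and the closest to ours, is DeMarco's \cite[\S2]{DeMarco}. It treats the function field of a complex curve. (For those fields she assumes less, namely that no element of $\PGL_2(K)$ conjugates $\varphi$ to a map with constant coefficients.) Her proof rests on a bound, obtained from the Riemann--Hurwitz formula, for the number of non-constant maps from a punctured curve to $\PP^1\smallsetminus\{0,1,\infty\}$. There is no such bound in characteristic $p$, since the $p$th power of such a map is another one. Moreover, a general function field has no underlying curve. The proof below replaces this step by a cross-ratio identity, and so handles all function fields at once.

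\subsection{Fixed points and cross-ratios}

The hypothesis of non-isotriviality enters only through the following statement, proved in \S\ref{IsoSection} by linear algebra.

\begin{proposition}\label{FourPoints}
Let $\varphi\in K(T)$ be non-isotrivial of degree $d\geq2$. Then, over some finite extension of $K$, an iterate of $\varphi$ is conjugate to a map fixing $\infty$, $0$, $1$, and a point $t$ with $h(t)>0$.
\end{proposition}

Put $z\wedge w=z_0w_1-z_1w_0$. If $P,c\in\PP^1(K)$ have lifts $z,w\in K^2$, their logarithmic chordal distance at $v$ is
\[
\lambda_v(P,c)=-\log\frac{|z\wedge w|_v}{\|z\|_v\,\|w\|_v},
\]
which is $+\infty$ when $P=c$. It is non-negative by the ultrametric inequality. For $P\neq c$ its sum over all $v$ is $h(P)+h(c)$, by the product formula. Hence
\begin{equation}\label{Liouville}
0\leq\lambda_v(P,c)\leq h(P)+h(c)\qquad(P\neq c).
\end{equation}

We need two more facts about $\lambda_v$, both proved in \S\ref{ChordalSection}. The first is well known: at almost every place, an orbit never moves away from a fixed point.

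\begin{lemma}\label{Monotone}
Let $c\in\PP^1(K)$ be a fixed point of a non-constant map $\varphi\in K(T)$. For all $v$ outside a finite set depending only on $\varphi$ and $c$,
\[
\lambda_v(\varphi(P),c)\geq\lambda_v(P,c)\qquad\text{for all }P\in\PP^1(K).
\]
\end{lemma}

The second is the key to the proof, and involves no dynamics.

\begin{proposition}\label{Gap}
Let $t\in K\smallsetminus\{0,1\}$ and $A=\{\infty,0,1,t\}$. If $x$ and $y$ are distinct points of $\PP^1(K)\smallsetminus A$, then
\begin{equation}\label{GapIneq}
\tfrac12h(t)\ \leq\ h(y)-h(x)+\sum_{v\in M_K}\max_{c\in A}\bigl(\lambda_v(x,c)-\lambda_v(y,c)\bigr).
\end{equation}
\end{proposition}

\begin{remark}
(i) Two ideas used here appear in DeMarco's proof: contact with a fixed point persists along an orbit, and a map of degree $d$ taking $2d+1$ constants to constants has constant coefficients. A pigeonhole argument at bad places appears in \cite{Baker}. What we add is the use of a fourth fixed point, through Proposition~\ref{Gap}.

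(ii) Lemma~\ref{Monotone} is a case of the fact that maps with good reduction do not expand the chordal metric. That fact underlies the study of finite orbits by means of $S$-units; see Morton and Silverman \cite{MS}, Canci \cite{Canci}, and Troncoso \cite{Troncoso}. Proposition~\ref{Gap} plays the part that the unit equation plays in the last two papers.

(iii) Non-constant cross-ratios of iterated preimages were used by Carney, Hindes, and Tucker \cite{CHT} to study integral points in orbits in characteristic $p$. They obtain these cross-ratios from Berkovich theory and Baker's criterion for isotriviality.
\end{remark}

\section{Proof of Theorem~\ref{Main}}

We deduce the theorem from Propositions~\ref{FourPoints} and \ref{Gap} and Lemma~\ref{Monotone}.

\begin{proof}
It is enough to prove the conclusion over a finite extension of $K$ and, by \eqref{Invariance}, for a conjugate of an iterate of $\varphi$. By Proposition~\ref{FourPoints} we may therefore assume that $\varphi$ fixes each point of $A=\{\infty,0,1,t\}$, where $h(t)>0$. We continue to write $d$ for its degree.

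Let $S\subseteq M_K$ be a finite set outside which Lemma~\ref{Monotone} holds for all $c\in A$, and let $s=\#S$. With $C$ as in \eqref{Canonical}, put $R=C+1+h(t)$. Choose a positive integer $m$ with $(s+1)R/m<\frac12h(t)$, and set
\[
N=m^{4s+1},\qquad\varepsilon=d^{-N}.
\]
Let $P\in\PP^1(K)$ satisfy $\hhat_\varphi(P)\leq\varepsilon$, and write $P_i=\varphi^{(i)}(P)$. We claim that two of the points $P_0,\dots,P_{N+1}$ coincide.

Suppose not. Then none of $P_0,\dots,P_N$ lies in $A$, because the points of $A$ are fixed. For $0\leq i\leq N$ we have $h(P_i)\leq d^i\varepsilon+C\leq C+1$ by \eqref{Canonical}. So by \eqref{Liouville}, the $N+1$ vectors
\[
\Bigl(h(P_i),\ \bigl(\lambda_v(P_i,c)\bigr)_{v\in S,\ c\in A}\Bigr),\qquad0\leq i\leq N,
\]
lie in $[0,R]^{4s+1}$. This cube is a union of $N$ cubes of side $R/m$, one of which contains the vectors for two indices $i<j$.

Apply \eqref{GapIneq} with $x=P_i$ and $y=P_j$. Since $y$ is an iterate of $x$, every term with $v\notin S$ is at most $0$, by Lemma~\ref{Monotone}. The difference $h(y)-h(x)$ and each of the $s$ remaining terms are at most $R/m$. Thus $\frac12h(t)\leq(s+1)R/m$, contrary to the choice of $m$. This proves the claim.

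Hence $P$ satisfies one of the equations $\varphi^{(i)}(P)=\varphi^{(j)}(P)$ with $0\leq i<j\leq N+1$. Each of these has finitely many solutions, since $\varphi^{(i)}$ and $\varphi^{(j)}$ have different degrees.
\end{proof}

\section{Two inequalities for the chordal distance}\label{ChordalSection}

\begin{proof}[Proof of Lemma~\ref{Monotone}]
Let $F$ be as in \eqref{Norms}, and let $w$ be a lift of $c$. Since $c$ is fixed, the form $F(z)\wedge w$ vanishes at $z=w$. Therefore
\[
F(z)\wedge w=(z\wedge w)\,G(z)
\]
for a form $G$ of degree $d-1$ over $K$. For almost all $v$, we have $C_v=1$ and the coefficients of $G$ have absolute value at most $1$. For these $v$ and every nonzero $z\in K^2$,
\[
\frac{|F(z)\wedge w|_v}{\|F(z)\|_v}
\leq\frac{|z\wedge w|_v\,\|z\|_v^{d-1}}{\|z\|_v^d}
=\frac{|z\wedge w|_v}{\|z\|_v}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Gap}]
Since $x\neq y$, the map $T\mapsto(y-T)/(x-T)$ is a M\"obius transformation. It sends the points $c\in A$ to four distinct elements $u_c$ of $K^*$:
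\[
u_\infty=1,\qquad u_0=\frac yx,\qquad u_1=\frac{y-1}{x-1},\qquad u_t=\frac{y-t}{x-t}.
\]
M\"obius transformations preserve cross-ratios, so
\[
t=\frac{(u_t-u_0)(u_1-u_\infty)}{(u_t-u_\infty)(u_1-u_0)}.
\]
At each $v$, the numerator and the denominator have absolute value at most $\max_{c\in A}|u_c|_v^2$. Using them as homogeneous coordinates for $t$, we get
\begin{equation}\label{HeightU}
\tfrac12h(t)\leq\sum_{v\in M_K}\max_{c\in A}\log|u_c|_v .
\end{equation}
If $w$ is a lift of $c\in A$, then $u_c=\bigl((y,1)\wedge w\bigr)/\bigl((x,1)\wedge w\bigr)$, and so
\[
\log|u_c|_v=\log\|(y,1)\|_v-\log\|(x,1)\|_v+\lambda_v(x,c)-\lambda_v(y,c).
\]
The right-hand sides of \eqref{HeightU} and \eqref{GapIneq} are therefore equal.
\end{proof}

\section{Periodic points and isotriviality}\label{IsoSection}

The next lemma and its proof are classical (compare \cite[Chapter 4]{Silverman}). We include the argument to show that it holds in every characteristic.

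\begin{lemma}\label{Periodic}
A map $\varphi\in K(T)$ of degree $d\geq2$ has infinitely many periodic points in $\PP^1(\Kbar)$.
\end{lemma}

\begin{proof}
Take a fixed point of $\varphi$, move it to $T=0$, and put $\mu=\varphi'(0)$. If $\mu\neq1$, then $\mu^q\neq1$ for all large primes $q$, and $0$ is a simple fixed point of both $\varphi$ and $\varphi^{(q)}$. If $\mu=1$, then $\varphi(T)=T+bT^e+\cdots$ with $b\neq0$ and $e\geq2$, and $\varphi^{(q)}(T)=T+qbT^e+\cdots$. In this case $0$ has multiplicity $e$ for both maps, for every prime $q$ other than the characteristic.

So for each large prime $q$, the fixed points of $\varphi$ account for only $d+1$ of the $d^q+1$ fixed points of $\varphi^{(q)}$, counted with multiplicity. The others have exact period $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{FourPoints}]
By Lemma~\ref{Periodic} there is a finite union $\Pi$ of periodic cycles with at least $2d+3$ points. Enlarge $K$ so that $\Pi\subseteq\PP^1(K)$, and conjugate $\varphi$ so that $\infty,0,1\in\Pi$. Let $k$ be the field of constants of the enlarged field. Since $\varphi$ permutes $\Pi$, some iterate fixes $\Pi$ pointwise. It remains to find $t\in\Pi$ with $h(t)>0$.

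Suppose there is none, so that $\Pi\subseteq k\cup\{\infty\}$. After discarding $\infty$ and its preimage in $\Pi$, we are left with at least $2d+1$ distinct points $a_0,\dots,a_{2d}\in k$ such that $\varphi(a_i)\in k$. The conditions
\[
f(a_i)=\varphi(a_i)\,g(a_i)\qquad(0\leq i\leq2d)
\]
on polynomials $f,g\in k[T]$ of degree at most $d$ are $2d+1$ homogeneous linear equations over $k$ in $2d+2$ unknowns. Let $(f,g)$ be a nonzero solution.

Write $\varphi=f_1/g_1$ in lowest terms in $K[T]$. The polynomial $fg_1-gf_1$ has degree at most $2d$ and vanishes at every $a_i$, so it is zero. Then $g\neq0$, since otherwise $f=0$ as well. Hence $\varphi=f/g\in k(T)$, contradicting the hypothesis that $\varphi$ is not isotrivial.
\end{proof}

\appendix

\section{Finite extensions of function fields}\label{Appendix}

We recall the standard construction of $M_{K'}$ for a finite extension $K'/K$, in a form that allows inseparable extensions. Let $K_v$ be the completion of $K$ at $v\in M_K$. The algebra $K'\otimes_KK_v$ is a product of local $K_v$-algebras, one for each absolute value $|\cdot|_w$ on $K'$ extending $|\cdot|_v$, with residue field $K'_w$. If $n_w$ is the dimension of the factor belonging to $w$, then
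\[
\sum_{w\mid v}n_w=[K':K],\qquad
\prod_{w\mid v}|x|_w^{n_w}=|N_{K'/K}(x)|_v\qquad(x\in K').
\]
Let $M_{K'}$ consist of the absolute values $|\cdot|_w^{n_w}$. If $x\in K'$ is nonzero, then $x$ and $x^{-1}$ are integral over the valuation ring of almost every $v$, so $|x|_w=1$ for almost all $w$. The second identity now gives the product formula for $K'$, and the first gives $h_{K'}=[K':K]\,h_K$ on $\PP^1(K)$. The field of constants of $K'$, and hence the notion of isotriviality, does not depend on the exponents $n_w$.

\begin{thebibliography}{10}

\bibitem{Baker}
M.~Baker.
\newblock A finiteness theorem for canonical heights attached to rational maps over function fields.
\newblock {\em J. Reine Angew. Math.}, 626:205--233, 2009. arXiv:math/0601046.

\bibitem{Benedetto}
R.~L. Benedetto.
\newblock Heights and preperiodic points of polynomials over function fields.
\newblock {\em Int. Math. Res. Not.}, (62):3855--3866, 2005. arXiv:math/0510444.

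\bibitem{CS}
G.~S. Call and J.~H. Silverman.
\newblock Canonical heights on varieties with morphisms.
\newblock {\em Compositio Math.}, 89:163--205, 1993.

\bibitem{Canci}
J.~K. Canci.
\newblock Preperiodic points for rational functions defined over a rational function field of characteristic zero.
\newblock arXiv:1505.07753, 2015.

\bibitem{CHT}
A.~Carney, W.~Hindes, and T.~J. Tucker.
\newblock Isotriviality, integral points, and primitive primes in orbits in characteristic $p$.
\newblock {\em Algebra Number Theory}, 17(9), 2023. arXiv:2108.03123.

\bibitem{CH}
Z.~Chatzidakis and E.~Hrushovski.
\newblock Difference fields and descent in algebraic dynamics, I and II.
\newblock {\em J. Inst. Math. Jussieu}, 7, 2008. arXiv:0711.3864 and arXiv:0711.3865.

\bibitem{DeMarco}
L.~DeMarco.
\newblock Bifurcations, intersections, and heights.
\newblock {\em Algebra Number Theory}, 10:1031--1056, 2016. arXiv:1412.2708.

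\bibitem{MS}
P.~Morton and J.~H. Silverman.
\newblock Periodic points, multiplicities, and dynamical units.
\newblock {\em J. Reine Angew. Math.}, 461:81--122, 1995.

\bibitem{Silverman}
J.~H. Silverman.
\newblock {\em The arithmetic of dynamical systems}, volume 241 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 2007.

\bibitem{Troncoso}
S.~Troncoso.
\newblock Bounds for preperiodic points for maps with good reduction.
\newblock arXiv:1608.05849, 2016.

\end{thebibliography}

\end{document}
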